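\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\cg}{\langle}
\newcommand{\cd}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\P}{\mathcal P}
\newcommand{\step}[2]{\bigskip\noindent\underline{Step #1}. #2\par\smallskip}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{At second order, Sinkhorn adds quantum diffusion to the JKO scheme:\\ threshold, stability and optimal rate}
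\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A JKO scheme of time step $\tau$ computed with the Schr\"odinger cost of parameter $\eps$ is known to produce the extra diffusion $\frac{\eps}{2\tau}\Delta\rho$. We cancel this term by subtracting a multiple of the entropy, and determine what is left. The corrected scheme converges to the unperturbed gradient flow as soon as $\eps\ll\sqrt\tau$. If $\eps^2/\tau\to\beta\in(0,\infty)$, it converges to a fourth-order equation, the quantum drift-diffusion equation. At this critical scale, and for Lipschitz pressure laws, the scheme is stable in the Hellinger distance and converges at the rate $\tau^{1/4}$. This holds in every dimension, for all data of finite Fisher information and without any convexity of the energy, and the exponent is optimal. For convex energies without interaction in this class, each step is solved by a damped Sinkhorn iteration with linear rate $1/2$, however small $\eps$ is.
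\end{abstract}

\section{Introduction}

\paragraph*{The entropic JKO scheme.}
The scheme of Jordan, Kinderlehrer and Otto~\cite{JKO} approximates the Wasserstein gradient flow of an energy $\F$,
\begin{equation}\label{eq:GF}
\partial_t\rho=\Div\Big(\rho\nabla\frac{\delta\F}{\delta\rho}[\rho]\Big),
\end{equation}
by minimizing $D(\rho_n,\rho)^2/(2\tau)+\F(\rho)$ repeatedly, $D$ being the $2$-Wasserstein distance. Peyr\'e~\cite{Pey} proposed to replace $D$ by the Schr\"odinger cost $D_\eps$, which makes each step accessible to the Sinkhorn algorithm. That algorithm slows down when $\eps$ decreases, so one would like $\eps$ to be as large as possible.

Carlier, Duval, Peyr\'e and Schmitzer~\cite{CDPS} proved convergence to~\eqref{eq:GF} when $\eps|\log\eps|=O(\tau^2)$. Baradat, Hraivoronska and Santambrogio~\cite{BHS} reached $\eps=O(\tau)$, and showed that if $\eps/\tau\to\alpha$, then the limit equation contains the additional term $\frac\alpha2\Delta\rho$. They pointed out that the use of a large $\eps$ can only be judged once convergence rates are known. Baradat and Cherf~\cite{BC} obtained the bound $O(\sqrt{\eps/\tau}+\sqrt\tau)$ for energies that are semiconvex along generalized geodesics. They argue by comparison with the classical scheme, and note that no stability property had been found for the entropic one.

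\paragraph*{Our contribution.}
The term $\frac{\eps}{2\tau}\Delta\rho$ corresponds to the energy $\frac{\eps}{2\tau}H$, where $H$ is the Boltzmann entropy. To go beyond $\eps=O(\tau)$, we remove it and study the \emph{corrected} scheme
\begin{equation}\label{eq:scheme}
\rho_{n+1}\in\argmin\left\{\frac{D_\eps(\rho_n,\rho)^2}{2\tau}-\frac{\eps}{2\tau}H(\rho)+\F(\rho)\ \bigg|\ \rho\in\P(\T^d),\ H(\rho)<+\infty\right\}.
\end{equation}
The uncorrected scheme with $\eps=\alpha\tau$ is recovered by taking $\F+\frac\alpha2H$ as the energy. We prove three results.

First, the critical scale for~\eqref{eq:scheme} is $\eps\sim\sqrt\tau$ (Theorem~\ref{thm:limit}). If $\eps^2/\tau\to\beta<+\infty$, the limit equation is
\begin{equation}\label{eq:QDD}
\partial_t\rho=\Div\Big(\rho\nabla\frac{\delta\F}{\delta\rho}[\rho]\Big)-\frac\beta4\Div\Big(\rho\nabla\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big).
\end{equation}
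Thus~\eqref{eq:GF} is obtained in the whole range $\eps\ll\sqrt\tau$. For $\beta>0$, \eqref{eq:QDD} is the quantum drift-diffusion equation, the gradient flow of $\F+\frac\beta4\int|\nabla\sqrt\rho|^2$. It reduces to the Derrida--Lebowitz--Speer--Spohn (DLSS) equation~\cite{DLSS} when $\F=0$. A fourth-order equation therefore comes out of minimization problems in which no derivative appears.

Second, at the critical scale the scheme is stable in the Hellinger distance, and it converges to~\eqref{eq:QDD} at the rate $\tau^{1/4}$ (Theorem~\ref{thm:rate}, our main result). The initial density only needs to have finite Fisher information and may vanish. The dimension is arbitrary, and the pressure law is only assumed to be Lipschitz, not monotone. The exponent cannot be improved. To our knowledge, no rate was known in this class of data for a JKO-type scheme for~\eqref{eq:QDD}, including the classical one. The usual error estimates rest on displacement convexity, which the Fisher information lacks.

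Third, for convex energies without interaction and with a Lipschitz pressure law, each step can be computed by a damped Sinkhorn iteration whose global linear rate depends on $\eps$ and $\tau$ only through $\tau/\eps$ (Theorem~\ref{thm:sinkhorn}). The rate is $1/2$ as soon as this ratio is small.

\bigskip

Several ingredients come from earlier work. Equation~\eqref{eq:QDD} can be guessed from the expansion of $D_\eps^2$ between \emph{fixed} marginals, in which the entropy appears at first order~\cite{ADPZ,EMR} and the Fisher information at second order~\cite{CT,CRLVP}. Subtracting half of the entropy was proposed for barycenters by Chizat~\cite{Chi}. Li, Lu and Wang~\cite{LLW} use a vanishing Fisher information, motivated by the Schr\"odinger problem, to regularize the JKO scheme. The monotonicity of the kinetic energies along a Schr\"odinger bridge, which we use in Theorem~\ref{thm:limit}, is one of the main tools of~\cite{BHS}. Damped Sinkhorn iterations appear in~\cite{KRU,Fey,CV}.

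Weak solutions of equations of the form~\eqref{eq:QDD} were built by Gianazza, Savar\'e and Toscani~\cite{GST}, through the classical JKO scheme, and by J\"ungel and Matthes~\cite{JM}. Fischer~\cite{Fis} used the Hellinger distance to prove uniqueness for $d\le3$. For $\F=0$, Matthes, Savar\'e and Schlichting~\cite{MSS} recently constructed a Hellinger contraction semigroup in every dimension, through a non-variational implicit Euler scheme. We borrow their one-sided notion of solution, and the use of Jensen's inequality to mollify it. Another JKO-type approach to the DLSS equation, based on diffusive transport, is studied in~\cite{BBV}. Our error estimate is a doubling of variables in the spirit of Kuznetsov~\cite{Kuz}.

\paragraph*{Context and notations.}
The space is the flat torus $\T^d=\R^d/\mathbb Z^d$, and measures are identified with their densities.
\begin{itemize}
\item $\|\cdot\|$ and $\cg\cdot,\cdot\cd$ are the norm and scalar product of $L^2(\T^d)$. The Hellinger distance is $\|\sqrt\mu-\sqrt\nu\|$, and $H(\rho)=\int\rho\log\rho\ge0$.
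\item $\sigma_t$ is the kernel of $e^{t\Delta/2}$, and $K$ is the convolution with $\sigma_\eps$.
\item We set $h:=\eps/2$ and $\eta:=\tau/\eps$, so that $K=e^{h\Delta}$ and $2h\eta=\tau$.
\end{itemize}

\paragraph*{Outline of the paper.}
Section~\ref{sec:main} contains the definitions and the statements. Section~\ref{sec:prelim} describes one step of the scheme and the associated Schr\"odinger bridge. The three theorems are proved in Sections~\ref{sec:limit}, \ref{sec:rate} and~\ref{sec:sinkhorn}.

\section{Key notions and main results}\label{sec:main}

\subsection{The Schr\"odinger cost}

\begin{Def}
For $\mu,\nu\in\P(\T^d)$, let $\Pi(\mu,\nu)$ be the set of their couplings. Denoting by $H(\cdot|\cdot)$ the relative entropy, the Schr\"odinger cost is given by
\[
\frac{D_\eps(\mu,\nu)^2}{2}:=\eps\min_{\gamma\in\Pi(\mu,\nu)}H\big(\gamma\,\big|\,\sigma_\eps(x-y)\dd x\dd y\big).
\]
When $H(\mu)$ and $H(\nu)$ are finite, we also set $\mathcal A(\mu,\nu):=\frac12D_\eps(\mu,\nu)^2-\frac\eps2\big(H(\mu)+H(\nu)\big)$.
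\end{Def}

We will need two upper bounds:
\begin{equation}\label{eq:self}
\mathcal A(\mu,\mu)\le2h^2\|\nabla\sqrt\mu\|^2,\qquad\mathcal A(\mu,\mu)\le\eps H(\mu).
\end{equation}
For the first one, recall from~\cite[Proposition~3.2]{BHS} that $\mathcal A(\mu,\nu)$ is the infimum of $\frac12\int_0^1\!\int(|c|^2+h^2|\nabla\log\rho|^2)\rho$ over solutions of $\partial_s\rho+\Div(\rho c)=0$ joining $\mu$ to $\nu$, and take a constant curve. For the second one, consider the probability on $(\T^d)^3$ with density $\mu(x)\mu(y)/(\mu*\sigma_h)(z)$ with respect to $\sigma_h(x-z)\sigma_h(z-y)$. Its relative entropy is $2H(\mu)-H(\mu*\sigma_h)\le2H(\mu)$, and its $(x,y)$-marginal belongs to $\Pi(\mu,\mu)$.

\subsection{Assumptions on the energy}

Throughout the paper,
\[
\F(\rho):=\int\Big\{V\rho+\frac12(W*\rho)\rho+f(\rho)\Big\},\qquad\psi[\rho]:=V+W*\rho+f'(\rho),
\]
where $V,W\in C^2(\T^d)$, $W$ is even, $f\in C([0,\infty))\cap C^3((0,\infty))$ and $f(0)=0$. The pressure is $g(s):=sf'(s)-f(s)$. Equation~\eqref{eq:QDD} is understood in the form
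\begin{equation}\label{eq:weak}
\partial_t\rho=\Div\big(\rho\nabla(V+W*\rho)\big)+\Delta g(\rho)-\frac\beta8\Big(\Delta^2\rho-4\sum_{i,j}\partial_{ij}\big(\partial_i\sqrt\rho\,\partial_j\sqrt\rho\big)\Big).
\end{equation}
We use two independent assumptions.

\begin{Ass}\label{ass:convex}
Either $f=0$, or $f''>0$ and $g(s)\le C(s+\Theta(s)^2)$ for $s\ge1$, where $\Theta(s):=\int_1^s\sqrt{f''}$.
\end{Ass}

\begin{Ass}\label{ass:lip}
There is $\Lambda\ge0$ such that $\|W\|_\infty\le\Lambda$ and $|g'(s)|=|sf''(s)|\le\Lambda$ for all $s>0$.
\end{Ass}

\begin{Rem}
Assumption~\ref{ass:convex} holds for $s\log s$, for $s^m/(m-1)$ with any $m>0$, $m\neq1$, and for positive combinations of these. Assumption~\ref{ass:lip} covers the isothermal quantum drift-diffusion model, where $f$ is a multiple of $s\log s$. It also allows nonconvex $f$, which leads to equations of Cahn--Hilliard type.
\end{Rem}

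\subsection{Precise statement of the main results}

\begin{Thm}[The three regimes]\label{thm:limit}
Let Assumption~\ref{ass:convex} hold, and let $\rho_0\in\P(\T^d)$ have finite entropy and finite energy. Let $\tau_k,\eps_k\to0$ with $\eps_k^2/\tau_k\to\beta\in[0,+\infty]$. Let $(\rho_n^k)_n$ solve~\eqref{eq:scheme} with these parameters, starting from $\rho_0$, and set $\bar\rho^k(t):=\rho^k_{\lceil t/\tau_k\rceil}$. Fix $T>0$.
\begin{itemize}
\item If $\beta<+\infty$, then $(\bar\rho^k)$ is relatively compact for the uniform convergence on $[0,T]$ with values in $(\P(\T^d),D)$. Every limit point $\rho$ is a continuous curve of densities starting from $\rho_0$, satisfies $g(\rho)\in L^1((0,T)\times\T^d)$, and solves~\eqref{eq:weak} in the sense of distributions. If $\beta=0$, the last term of~\eqref{eq:weak} is absent. If $\beta>0$, then $\sqrt\rho\in L^2(0,T;H^2)$.
\item If $\beta=+\infty$, then $\int_0^TD(\bar\rho^k(t),\Leb)\dd t\to0$.
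\end{itemize}
\end{Thm}

To state a rate, we need a class in which solutions are unique. The following one adapts the notion introduced in~\cite{MSS} for $\F=0$.

\begin{Def}\label{def:sol}
Let $\beta\in(0,\infty)$. A curve $(\rho(t))_{t\ge0}$ of probability densities is a \emph{one-sided solution} of~\eqref{eq:QDD} if, for every $T$, the function $u=\sqrt\rho$ belongs to $C([0,T];L^2)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$, if $(\Delta u)^2/u\in L^1((0,T)\times\T^d)$, and if, with $\psi=\psi[\rho]$,
\begin{equation}\label{eq:onesided}
\partial_tu\ge\frac\beta8\Big(\frac{(\Delta u)^2}{u}-\Delta^2u\Big)+\frac12\big(\Delta(\psi u)-\psi\Delta u\big)
\end{equation}
in the sense of distributions. On $\{u=0\}$, where $\Delta u=0$ a.e., the quotient and the products involving $\psi$ are set to $0$.
\end{Def}

For smooth positive $u$, equality in~\eqref{eq:onesided} is equivalent to~\eqref{eq:QDD}. The inequality then forces the equality, since both sides are orthogonal to $u$.

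\begin{Thm}[Stability and optimal rate]\label{thm:rate}
Let Assumption~\ref{ass:lip} hold.
\begin{enumerate}
\item If $\eps\ge5\Lambda\tau$, each step of~\eqref{eq:scheme} has a unique minimizer. The minimizers $\rho,\tilde\rho$ obtained from two densities $\mu,\tilde\mu$ of finite entropy satisfy
\begin{equation}\label{eq:stab}
\Big(1-24\Lambda^2\frac{\tau^2}{\eps^2}\Big)\|\sqrt\rho-\sqrt{\tilde\rho}\|^2\le\|\sqrt\mu-\sqrt{\tilde\mu}\|^2.
\end{equation}
\item Let $\beta\in(0,\infty)$ and $\sqrt{\rho_0}\in H^1(\T^d)$. There is a unique one-sided solution $\rho$ starting from $\rho_0$. It solves~\eqref{eq:weak}, and $\sqrt\rho\in L^2(0,T;H^3)$ for all $T$. The scheme~\eqref{eq:scheme} with $\eps^2=\beta\tau$ satisfies, for $\tau\le\tau_0$,
\begin{equation}\label{eq:rate}
\sup_{t\in[0,T]}\big\|\sqrt{\rho_{\lceil t/\tau\rceil}}-\sqrt{\rho(t)}\big\|\le C\tau^{1/4}.
\end{equation}
Here $C$ and $\tau_0>0$ only depend on $d,\beta,T,V,W,f$ and on a bound for $\|\nabla\sqrt{\rho_0}\|$.
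\item The exponent $1/4$ is optimal in the previous statement, already for $\F=0$.
\end{enumerate}
\end{Thm}

\begin{Thm}[Cost of one step]\label{thm:sinkhorn}
Assume that $W=0$ and $0\le sf''(s)\le\Lambda$, and add a constant to $V$ so that $\min V+f'(1)=0$. Let $\eps,\tau>0$, and let $\rho$ be obtained by one step of~\eqref{eq:scheme} from a density $\mu$ of finite entropy. Starting from $a_0=1$, define $\nu_j$ and $a_{j+1}$ by the pointwise equations
\[
\sqrt{\nu_j}\,e^{\eta(V+f'(\nu_j))}=Ka_j,\qquad a_{j+1}=\Big(\frac{a_j\,\mu}{K(\nu_j/Ka_j)}\Big)^{1/2}.
\]
Then, with $q:=\min\{1,2/(1+2\Lambda\eta)\}$,
\[
\|\sqrt{\nu_j}-\sqrt\rho\|^2\le\frac2q\Big(1-\frac q2\Big)^j\big(H(\mu)+2\eta\osc V\big).
\]
In particular, $q=1$ whenever $\eps\ge2\Lambda\tau$.
\end{Thm}

\begin{Rem}
The factor in~\eqref{eq:stab} is $1-O(\tau)$ when $\eps\gtrsim\sqrt\tau$, which is why the rate is obtained at the critical scale. We claim no rate for $\beta=0$. Our assumptions also exclude the internal energies taking the value $+\infty$, which are allowed in~\cite{BHS}, and we do not discretize space.
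\end{Rem}

\section{Preliminaries on one step of the scheme}\label{sec:prelim}

The energy $\F-\frac{\eps}{2\tau}H$ is in general not convex, so the optimality conditions of~\cite{BHS} do not apply as they stand. What saves the problem is that $D_\eps^2/2$ contains a full $\eps H(\rho)$, of which only one half is removed.

\begin{Prop}\label{prop:step}
Assume that $\eta sf''(s)\ge-1/4$ for all $s>0$, and let $H(\mu)<+\infty$. The problem in~\eqref{eq:scheme} with $\rho_n=\mu$ has a minimizer. Every minimizer $\rho$ is positive and of class $C^2$. Moreover, with $u=\sqrt\rho$ and $\psi=\psi[\rho]$, there is a nonnegative $a\in L^1(\T^d)$ such that
\begin{equation}\label{eq:system}
Ka=ue^{\eta\psi},\qquad b:=ue^{-\eta\psi},\qquad a\,Kb=\mu,
\end{equation}
and $D_\eps(\mu,\rho)^2/(2\eps)=\int\mu\log a+\int\rho\log b$. If $W=0$, any continuous positive solution of~\eqref{eq:system} is the unique minimizer.
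\end{Prop}

\begin{proof}
Let $\Phi(s):=\frac12s\log s+\eta f(s)$. As $s\Phi''\ge1/4$, the function $\Phi'$ is a $C^2$ diffeomorphism from $(0,\infty)$ to $\R$, and $\int\Phi(\nu)\ge H(\nu)/4-C$. Multiplied by $\eta$, the functional to be minimized is
\[
\mathcal C(\nu)+\int\Phi(\nu)+\eta\int\Big(V+\frac12W*\nu\Big)\nu,\qquad\mathcal C(\nu):=\min_{\gamma\in\Pi(\mu,\nu)}H\big(\gamma\,\big|\,\sigma_\eps(x-y)\dd x\,\nu(\mathrm dy)\big).
\]
The term $\mathcal C$ is finite, nonnegative, convex and narrowly lower semicontinuous, so a minimizer $\rho$ exists. Differentiating along segments, we see that $\rho$ also minimizes the convex functional $J(\nu):=\mathcal C(\nu)+\int\Phi(\nu)+\eta\int V_\rho\nu$, where $V_\rho:=V+W*\rho$.

The set $\mathcal Y:=K(\P(\T^d))$ is a compact convex subset of $C(\T^d)$, made of smooth functions bounded from below by $\min\sigma_\eps$. For $\theta\in\mathcal Y$, let $\nu_\theta$ be the probability density such that $\Phi'(\nu_\theta)+\eta V_\rho-\log\theta$ is constant, and let $a_\theta:=\mu/K(\nu_\theta/\theta)$. By Schauder's theorem, the continuous map $\theta\mapsto Ka_\theta/\int a_\theta$ has a fixed point $\theta$. Write $\nu=\nu_\theta$, $a=a_\theta$ and $b=\nu/\theta$. Since $1=\int aKb=\int bKa=\int a$, we have $Ka=\theta$. Hence $a(x)\sigma_\eps(x-y)b(y)\in\Pi(\mu,\nu)$.

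Let $\nu'$ be any density. The entropy of $\gamma\in\Pi(\mu,\nu')$ relative to the probability $a(x)\sigma_\eps(x-y)\nu'(y)/Ka(y)$ is nonnegative. Therefore
\[
J(\nu')\ge\int\mu\log a+\int\big\{\Phi(\nu')+(\eta V_\rho-\log Ka)\nu'\big\},
\]
with equality for $\nu'=\nu$. The right-hand side is minimal only at $\nu$, so $\rho=\nu$. Thus $\log Ka-\log u-\eta\psi$ is constant, and we get~\eqref{eq:system} after multiplying $a$ and dividing $b$ by a constant. The equality case gives the value of $D_\eps$, and the same argument proves the last assertion.
\end{proof}

Next, we follow the Schr\"odinger bridge from $\mu$ to $\rho$. For $s\in(0,1]$, set
\begin{gather*}
a_s:=a*\sigma_{s\eps},\qquad b_s:=b*\sigma_{(1-s)\eps},\qquad\mu_s:=a_sb_s,\qquad r_s:=\sqrt{\mu_s},\\
z_s:=\frac{r_s}2\nabla\log\frac{b_s}{a_s},\qquad I(s):=\|\nabla r_s\|^2,\qquad Z(s):=\|z_s\|^2.
\end{gather*}

\begin{Prop}\label{prop:bridge}
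In the situation of Proposition~\ref{prop:step}, there is $\mathcal D\ge0$ such that
\begin{gather}
H(\rho)+\tau\int\nabla\psi\cdot\nabla\rho+\mathcal D=H(\mu),\label{eq:entropy}\\
h^2\int_0^1s\|\nabla^2r_s\|^2\dd s\le C_d\mathcal D,\qquad\int_0^1|I(s)-I(1)|\dd s\le\frac{\mathcal D}{4h}.\label{eq:diss}
\end{gather}
In addition,
\begin{equation}\label{eq:action}
\mathcal A(\mu,\rho)=2h^2\int_0^1(I+Z)\dd s,\qquad\sup_sD(\mu_s,\rho)^2\le4h^2\int_0^1Z\dd s,
\end{equation}
and for all $\zeta\in C^4(\T^d)$,
\begin{equation}\label{eq:discreteweak}
\int\zeta(\rho-\mu)=-\tau\int\rho\nabla\psi\cdot\nabla\zeta-h^2\int_0^1s\int\Big\{\mu_s\Delta^2\zeta-4\nabla^2\zeta:\big(\nabla r_s\otimes\nabla r_s-z_s\otimes z_s\big)\Big\}\dd s.
\end{equation}
\end{Prop}

\begin{proof}
All the functions are smooth and positive for $0<s<1$, and continuous in $C^2$ at $s=1$. As $s\to0$, $\mu_s\to\mu$ in $L^1$ and $\log b_s\to\log Kb$ uniformly. Jensen's inequality gives $\int b_sa_s\log a_s\le\int\mu\log a$. With the lower semicontinuity of $H$, this shows that $H(\mu_s)\to H(\mu)$ and $\int\mu_s\log a_s\to\int\mu\log a$.

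Let $A=\log a_s$, $B=\log b_s$, $E^-=\int|\nabla A|^2\mu_s$ and $E^+=\int|\nabla B|^2\mu_s$. We have $\partial_sA=h(\Delta A+|\nabla A|^2)$ and, for smooth $\varphi$,
\[
\frac{\mathrm d}{\mathrm ds}\int\varphi\mu_s=\int(\partial_s\varphi-h\Delta\varphi-2h\nabla A\cdot\nabla\varphi)\mu_s.
\]
The same formulas hold with $(B,-h)$ in place of $(A,h)$. Hence
\begin{gather*}
\frac{\mathrm d}{\mathrm ds}\int A\mu_s=-hE^-,\qquad\frac{\mathrm d}{\mathrm ds}\int B\mu_s=hE^+,\\
\frac{\mathrm dE^-}{\mathrm ds}=-2h\int|\nabla^2A|^2\mu_s,\qquad\frac{\mathrm dE^+}{\mathrm ds}=2h\int|\nabla^2B|^2\mu_s.
\end{gather*}
So $\mathsf H(s):=H(\mu_s)$ satisfies $\mathsf H'=h(E^+-E^-)$ and $\mathsf H''\ge h^2\int|\nabla^2\log\mu_s|^2\mu_s$. At $s=1$ we have $B-A=-2\eta\psi$, whence $\mathsf H'(1)=-\tau\int\nabla\psi\cdot\nabla\rho$. This gives~\eqref{eq:entropy} with
\[
\mathcal D:=\int_0^1\big(\mathsf H'(1)-\mathsf H'(s)\big)\dd s=\int_0^1s\,\mathsf H''(s)\dd s.
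\]
The first bound in~\eqref{eq:diss} follows from Lemma~\ref{lem:elliptic} below. For the second one, note that $4I=E^++E^-+2\int\nabla a_s\cdot\nabla b_s$, and that the last integral does not depend on $s$. As $E^+$ increases and $E^-$ decreases, $4h|I(s)-I(1)|\le\mathsf H'(1)-\mathsf H'(s)$.

By Proposition~\ref{prop:step}, $\mathcal A(\mu,\rho)=h\big[\int(B-A)\mu_s\big]_{s=0}^{s=1}$. Since $E^++E^-=2(I+Z)$, the first part of~\eqref{eq:action} follows. The second part comes from $\partial_s\mu_s+\Div(2hr_sz_s)=0$.

Finally, $m(s):=\int\zeta\mu_s$ satisfies $m'(1)=-\tau\int\rho\nabla\psi\cdot\nabla\zeta$ and
\[
m''=h^2\int\zeta\big(b_s\Delta^2a_s-2\Delta a_s\Delta b_s+a_s\Delta^2b_s\big)=h^2\int\big\{\mu_s\Delta^2\zeta-4\nabla^2\zeta:\nabla a_s\otimes\nabla b_s\big\}.
\]
The symmetric part of $\nabla a_s\otimes\nabla b_s$ is $\nabla r_s\otimes\nabla r_s-z_s\otimes z_s$. Thus~\eqref{eq:discreteweak} is Taylor's formula $m(1)-m(0)=m'(1)-\int_0^1sm''$.
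\end{proof}

We end with two functional inequalities. The first one is due to~\cite{GST,JM}. Third-order inequalities related to the second one can be found in~\cite{BJM} for $d\le3$.

\begin{Lem}\label{lem:elliptic}
Let $U$ be smooth and positive on $\T^d$, and let $Q:=-\Delta U/U$. Then
\[
\|\nabla^2U\|^2\le C_d\int U^2|\nabla^2\log U|^2,\qquad\|\nabla\Delta U\|^2+\int U^2|Q|^3\le C_d\int U^2|\nabla Q|^2.
\]
\end{Lem}

\begin{proof}
Let $w=\log U$, and denote by $|\cdot|_p$ the norm of $L^p(U^2\mathrm dx)$. For $p\in\{4,6\}$, we have $2|\nabla w|_p^p=-\int U^2\Div(|\nabla w|^{p-2}\nabla w)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ibp}
|\nabla w|_p^p\le C\int U^2|\nabla w|^{p-4}|\nabla^2w|^2.
\end{equation}
Since $\nabla^2U=U(\nabla^2w+\nabla w\otimes\nabla w)$, the case $p=4$ is the first claim.

Testing the identity $U^2\nabla Q=-\Div(U^2\nabla^2w)$ against $|\nabla w|^2\nabla w$ gives $\int U^2|\nabla w|^2|\nabla^2w|^2\le|\nabla Q|_2|\nabla w|_6^3$. With~\eqref{eq:ibp}, we get $|\nabla w|_6^3\le C|\nabla Q|_2$. Next,
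\[
|Q|_3^3=\int\nabla U\cdot\nabla(UQ|Q|)\le|\nabla w|_6^2|Q|_3^2+2|\nabla w|_6|Q|_3|\nabla Q|_2,
\]
so that $|Q|_3^3\le C|\nabla Q|_2^2$. We conclude with $-\nabla\Delta U=U(\nabla Q+Q\nabla w)$ and H\"older's inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

We omit the index $k$ when possible and set $N=\lceil T/\tau\rceil$. The quantities of Proposition~\ref{prop:bridge} for the step from $\rho_{n-1}$ to $\rho_n$ carry an index $n$, and sums run over $1\le n\le N$. The goal is to pass to the limit in~\eqref{eq:discreteweak}. The delicate term is the one containing $z_s$, because the usual energy estimate does not bound the kinetic action uniformly when $\eps\gg\tau$.

\step{1}{A priori estimates, for any $\beta$.}
We have $\int\nabla\psi[\rho]\cdot\nabla\rho=\|\nabla\Theta(\rho)\|^2-\int\rho\Delta(V+W*\rho)$. Summing~\eqref{eq:entropy} yields
\begin{equation}\label{eq:apriori}
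\max_{n\le N}H(\rho_n)+\tau\sum\|\nabla\Theta(\rho_n)\|^2+\sum\mathcal D_n\le C.
\end{equation}
Since $I\le\|\Delta r_s\|$, \eqref{eq:diss} gives
\begin{equation}\label{eq:H2}
h^2\sum\int_0^1s\big(\|\nabla^2r_{n,s}\|^2+I_n(s)^2\big)\dd s\le C.
\end{equation}
Comparing $\rho_n$ with $\rho_{n-1}$ in~\eqref{eq:scheme}, we get
\[
\mathcal A(\rho_{n-1},\rho_n)+\tau\F(\rho_n)\le\mathcal A(\rho_{n-1},\rho_{n-1})+\tau\F(\rho_{n-1}).
\]
We sum over $n$, using~\eqref{eq:action} on the left. On the right, we use the second bound in~\eqref{eq:self} for $n=1$ and the first one afterwards. As $\F$ is bounded from below,
\[
2h^2\sum\int_0^1(I_n+Z_n)\dd s\le\eps H(\rho_0)+2h^2\sum I_n(1)+C\tau.
\]
By~\eqref{eq:diss}, the two sums of Fisher informations cancel up to $\frac h2\sum\mathcal D_n$. Together with~\eqref{eq:action}, this proves
\begin{equation}\label{eq:kinetic}
h^2\sum\int_0^1Z_n\dd s+\max_n\sup_sD(\mu_{n,s},\rho_n)^2\le C(\eps+\tau).
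\end{equation}

If $\beta=+\infty$, then $\tau\sum\int_0^1sI_n^2\dd s\to0$ by~\eqref{eq:H2}. The Poincar\'e inequality gives $\|\mu_{n,s}-1\|_{L^1}\le C\sqrt{I_n(s)}$, and the second point of the theorem follows from~\eqref{eq:kinetic}. From now on $\beta<+\infty$, so that $h^2\le C\tau$.

\step{2}{Compactness.}
Let us check that the nonnegative functions $g(\bar\rho^k)$ are equi-integrable on $(0,T)\times\T^d$. For $\lambda\ge2$, the function $(\Theta(\rho_n)-\Theta(\lambda))_+$ vanishes outside a set of measure at most $1/\lambda$. The Sobolev--Poincar\'e and H\"older inequalities bound its $L^2$ norm by $C\lambda^{-\gamma}\|\nabla\Theta(\rho_n)\|$ for some $\gamma>0$. By~\eqref{eq:apriori}, both $\Theta(\bar\rho^k)_+^2$ and $\bar\rho^k$ are therefore equi-integrable. As $g$ is nondecreasing, Assumption~\ref{ass:convex} gives the claim.

For $\|\zeta\|_{C^4}\le1$ and $m<n$, we deduce from~\eqref{eq:discreteweak}, \eqref{eq:H2} and~\eqref{eq:kinetic} that
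\[
\Big|\int\zeta(\rho_n-\rho_m)\Big|\le C\int_{m\tau}^{n\tau}\!\!\int\big(1+g(\bar\rho^k)\big)+C\sqrt{(n-m)\tau}+C(\eps+\tau).
\]
The dual norm of $C^4$ metrizes the compact space $\P(\T^d)$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging uniformly to a continuous curve $\rho$. This curve starts from $\rho_0$ and has bounded entropy.

\step{3}{The pressure term.}
Assume $f''>0$, and let $T_\lambda(s):=\min\{\max\{s,1/\lambda\},\lambda\}$. Then $|\nabla T_\lambda(\rho_n)|\le C_\lambda|\nabla\Theta(\rho_n)|$. By~\eqref{eq:apriori}, for $\delta>0$ and $\lambda\geq 2$,
\[
\|\bar\rho^k-\bar\rho^k*\sigma_\delta\|_{L^1((0,T)\times\T^d)}\le\frac{C}{\log\lambda}+C_\lambda\sqrt\delta.
\]
Since $\bar\rho^k*\sigma_\delta\to\rho*\sigma_\delta$ uniformly, $\bar\rho^k\to\rho$ in $L^1$. Vitali's theorem then gives $g(\bar\rho^k)\to g(\rho)$ in $L^1$.

\step{4}{The fourth-order term.}
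We sum~\eqref{eq:discreteweak} over $n\le\lceil t/\tau\rceil$. The terms containing $\psi$ converge by Steps 2 and 3, and those containing $z_s$ vanish by~\eqref{eq:kinetic}. If $\beta=0$, the remaining ones are $O(h^2N+\sqrt{h^2N})$ by~\eqref{eq:H2}, and they vanish as well.

Let $\beta>0$, and set $r^k(t,s):=r_{\lceil t/\tau\rceil,s}$. By~\eqref{eq:H2}, $(r^k)$ is bounded in $L^2(s\dd s\dd t;H^2)$. By~\eqref{eq:kinetic}, $D(r^k(t,s)^2,\rho(t))\to0$ uniformly. Now for each $\kappa>0$ there is $C_\kappa$ such that, for all nonnegative $r,r'\in H^2$ of unit $L^2$ norm,
\[
\|r-r'\|_{H^1}^2\le\kappa\big(\|r\|_{H^2}^2+\|r'\|_{H^2}^2\big)+C_\kappa D(r^2,r'^2).
\]
Indeed, sequences violating this inequality with $C_\kappa\to\infty$ would be bounded in $H^2$, because $\|r\|_{H^1}^2\le C\|r\|_{H^2}$. Up to extraction they would converge in $H^1$ to a common limit, whereas the left-hand side stays above $2\kappa$.

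It follows that $(r^k)$ is a Cauchy sequence in $L^2(s\dd s\dd t;H^1)$. Its limit is $\sqrt{\rho(t)}$, which therefore belongs to $L^2(0,T;H^2)$. Since $\frac{h^2}{\tau}\int_0^1s\dd s\to\beta/8$, we obtain~\eqref{eq:weak}.\qed

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

The proof rests on reading~\eqref{eq:system} backward: $\sqrt\mu$ is the geometric mean of $a$ and $Kb$. This gives stability at once (Steps 1 and 2). Since the geometric mean is concave, it also shows that mollified iterates are approximate supersolutions (Step~3). To reach the optimal rate, we must mollify at the length scale $\sqrt\eps$ of the scheme itself. For this we use a positive band-limited kernel with polynomial tails, for which both $L^2$ and pointwise Bernstein inequalities hold. The consistency errors are then absorbed by a third-order estimate (Step~4). Steps 5 to 7 deal with existence, with the rate and uniqueness, and with optimality.

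\step{1}{Stability.}
Let $\eta\Lambda\le1/5$, so that Proposition~\ref{prop:step} applies. Consider two solutions of~\eqref{eq:system}, the second one marked with tildes, and write $v^z:=v(\cdot+z)$. By the arithmetic-geometric inequality and the symmetry of $K$,
\[
\cg\sqrt\mu,\sqrt{\tilde\mu^z}\cd\le\frac12\int\big(a\,K\tilde b^z+\tilde a^z\,Kb\big)=\frac12\int\big(\tilde b^z\,Ka+b\,K\tilde a^z\big)=\int u\tilde u^z\cosh\big(\eta(\psi-\tilde\psi^z)\big).
\]
All the square roots have unit norm, so this reads
\[
\|u-\tilde u^z\|^2\le\|\sqrt\mu-\sqrt{\tilde\mu^z}\|^2+2\int u\tilde u^z\big[\cosh\big(\eta(\psi-\tilde\psi^z)\big)-1\big].
\]
By Assumption~\ref{ass:lip},
\begin{equation}\label{eq:psi}
|\psi-\tilde\psi^z|\le2\Lambda\ell+\omega,\qquad\ell:=\Big|\log\frac{u}{\tilde u^z}\Big|,\qquad\omega:=2\Lambda\|u-\tilde u^z\|+|z|\,\|\nabla V\|_\infty.
\end{equation}
For small $|z|$ we have $\eta\omega\le1$. We use the convexity of $\cosh$, the bound $\cosh(\lambda x)-1\le\lambda^2(\cosh x-1)$ for $0\le\lambda\le1$, and the bound $\cosh x-1\le x^2$ for $|x|\le2$. They give
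\[
2\big[\cosh(2\eta\Lambda\ell+\eta\omega)-1\big]\le16\eta^2\Lambda^2(\cosh\ell-1)+4\eta^2\omega^2.
\]
Since $2u\tilde u^z(\cosh\ell-1)=(u-\tilde u^z)^2$, we find
\begin{equation}\label{eq:stabz}
(1-8\eta^2\Lambda^2)\|u-\tilde u^z\|^2\le\|\sqrt\mu-\sqrt{\tilde\mu^z}\|^2+4\eta^2\omega^2.
\end{equation}
For $z=0$ this is~\eqref{eq:stab}, which also implies that the minimizer is unique.

\step{2}{Normalization and first bounds.}
The scheme only depends on $\eps$ and on the product $\tau\F$. Rescaling time and $\F$, we may therefore assume that $\beta=8$, that is, $\tau=h^2/2$. We set $L:=-\Delta$ and $\chi=\chi[u]:=\psi[u^2]/4$, so that $K=e^{-hL}$ and $\eta\psi=h\chi$. Inequality~\eqref{eq:onesided} becomes
\begin{equation}\label{eq:onesided2}
\partial_tu\ge\frac{(Lu+\chi u)^2}{u}-\big(L^2u+2L(\chi u)+\chi^2u\big).
\end{equation}

Let $u_n:=\sqrt{\rho_n}$. Applying~\eqref{eq:stabz} with $\tilde u=u=u_n$, we get for small $|z|$
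\[
(1-C\tau)\|u_n-u_n^z\|^2\le\|u_{n-1}-u_{n-1}^z\|^2+C\tau|z|^2.
\]
Hence, for $\tau$ small and $n\tau\le T+1$, the iterates stay in a set
\[
\mathcal K:=\{u\ge0\ :\ \|u\|=1,\ \|\nabla u\|\le C_0\}.
\]
We work on the time interval $[0,T+1]$. The symbol $\lesssim$ hides constants depending only on $d,T,V,W,f$ and $C_0$.

Let $\theta:=1/(d+3)$. As $|\chi|\lesssim1+|\log u|$, we have for $h$ small and $u\in\mathcal K$
\begin{equation}\label{eq:ustar}
u^*:=(1+|\chi|)^4e^{h|\chi|}u\lesssim u^{1-\theta}+u^{1+\theta}.
\end{equation}
By the Sobolev embedding, $\|u^*\|\lesssim1$, and by interpolation $\int u\gtrsim1$.

\step{3}{The mollified scheme.}
\emph{The kernel.} Take a nonzero real even Schwartz function $\phi$ on $\R^d$ with compactly supported Fourier transform. Let $m$ be the probability density proportional to $\phi^2*(1+|x|)^{-d-3}$. It is even, it is comparable to $(1+|x|)^{-d-3}$, and $\hat m$ has compact support. For $h\le\delta\le1$, let $M$ be the convolution with $m_\delta:=\delta^{-d/2}m(\cdot/\sqrt\delta)$, acting on periodic functions.

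The range of $M$ consists of trigonometric polynomials with frequencies $O(\delta^{-1/2})$. On these, $\sqrt\delta\nabla$ and $e^{tL}$, $|t|\le\delta$, are uniformly bounded in $L^2$; we call this Bernstein's inequality. Moreover, a smooth Fourier multiplier acts on $m$ as the convolution with a Schwartz function $\varphi$, and $|\varphi|*m\le C_\varphi m$. Therefore, for each integer $i$,
\begin{equation}\label{eq:kernel}
|\nabla^ie^{tL}m_\delta|\le C_i\,\delta^{-i/2}m_\delta,\qquad|t|\le\delta.
\end{equation}

Let $u,\tilde u\in\mathcal K$, $U:=Mu$ and $\tilde U:=M\tilde u$. The kernel $n_\delta:=m_\delta*m_\delta$ has second moment $O(\delta)$, and $1-\cg U,\tilde U\cd=\frac12\int n_\delta(z)\|u-\tilde u^z\|^2\dd z$. Consequently
\begin{equation}\label{eq:distance}
0\le1-\|U\|^2\lesssim\delta,\qquad\|u-\tilde u\|^2\lesssim\delta+\big(1-\cg U,\tilde U\cd\big).
\end{equation}
We also have $U\gtrsim\delta^{3/2}$ and $M(u^2)\lesssim\delta^{-d/2}$. By~\eqref{eq:ustar} and H\"older's inequality,
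\begin{equation}\label{eq:Mustar}
Mu^*\lesssim U^{1-\theta}\big(1+M(u^2)^\theta\big)\lesssim\delta^{-1/2}U.
\end{equation}

\emph{The continuous operator.} To each $u\in\mathcal K$ we associate
\begin{gather*}
S_0:=LU+M(\chi u),\qquad R_0:=L^2U+2LM(\chi u)+M(\chi^2u),\qquad G_0:=\frac{S_0^2}{U}-R_0,\\
E:=1+\|L^2U\|+\|LM(\chi u)\|+\|(LU)^2/U\|.
\end{gather*}
The same quantities for $\tilde u$ carry a tilde. By~\eqref{eq:kernel}, $E\lesssim\delta^{-2}$. Since $M(\chi u)^2\le U\,M(\chi^2u)$, the $L^2$ norms of $S_0$, $LS_0$, $S_0^2/U$, $R_0$ and $G_0$ are $\lesssim E$. In the following combination, all the terms containing $L$ cancel:
\begin{equation}\label{eq:Gamma}
\cg R_0,\tilde U\cd+\cg U,\tilde R_0\cd-2\cg S_0,\tilde S_0\cd=\int n_\delta(z)\int u\tilde u^z(\chi-\tilde\chi^z)^2\dd x\dd z\lesssim\delta+\|u-\tilde u\|^2.
\end{equation}
The last bound comes from~\eqref{eq:psi} and $u\tilde u^z\ell^2\le(u-\tilde u^z)^2$. Taking $\tilde u=u$, we get
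\begin{equation}\label{eq:mass0}
-C\delta\le\cg G_0,U\cd\le0.
\end{equation}

\emph{The discrete operator.} Let now $u=u_n$ with $n\ge1$, and $U_-:=Mu_{n-1}$. For $|t|\le h$, set $Y(t):=e^{tL}M(ue^{t\chi})$. Then $Y(0)=U$, $Y'(0)=S_0$ and $Y''(0)=R_0$. By~\eqref{eq:system}, $Y(h)=Ma$ and $Y(-h)=MKb$. Define
\[
c:=\frac{Y(h)+Y(-h)}2,\qquad S:=\frac{Y(h)-Y(-h)}{2h},\qquad R:=\frac{c-U}\tau,\qquad G:=\frac{S^2}c-R.
\]
As $u_{n-1}=\sqrt{aKb}$, the Cauchy--Schwarz inequality gives $U_-\le\sqrt{c^2-h^2S^2}\le c-\tau S^2/c$. In other words,
\begin{equation}\label{eq:super}
0\le U_-\le U-\tau G.
\end{equation}

We have $Y^{(j)}=\sum_i\binom jiL^{j-i}y_i$, where $y_i(t):=e^{tL}M(\chi^iue^{t\chi})$. From~\eqref{eq:kernel}, \eqref{eq:Mustar} and $ue^{t\chi}\le u+hu^*$, we obtain $|\nabla^iY^{(j)}|\lesssim\delta^{-j-i/2}U$ for $i,j\le2$. We assume from now on that $h\le\kappa\delta$, where $\kappa$ is a small constant which will be fixed in Step~4. Then
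\begin{equation}\label{eq:pointwise}
U/2\le c\le2U,\qquad|S|+|S_0|+|LU|\lesssim\delta^{-1}U,\qquad|G|+\delta|LG|\lesssim\delta^{-2}U.
\end{equation}

Let us turn to $L^2$ bounds. We have $\|y_i\|\lesssim1$ for $i\le4$. Moreover $|ue^{t\chi}-u-t\chi u|\le h^2u^*$ and $|\chi ue^{t\chi}-\chi u|\le hu^*$, so Bernstein's inequality gives $\|L^2y_0\|+\|Ly_1\|\lesssim E$. Now $R$, $(S-S_0)/\tau$ and $(R-R_0)/\tau$ are constant multiples of averages of, respectively, $Y''$,
\[
Y'''=L(L^2y_0+3Ly_1+3y_2)+y_3\quad\text{and}\quad Y''''=L^2(L^2y_0+4Ly_1+6y_2)+4Ly_3+y_4.
\]
Hence, for every smooth $w$,
\begin{equation}\label{eq:consistency}
\begin{gathered}
\|R\|\lesssim E,\qquad\delta\|S-S_0\|+\delta^2\|R-R_0\|\lesssim\tau E,\\
|\cg S-S_0,w\cd|\lesssim\tau E(\|w\|+\|Lw\|),\qquad|\cg R-R_0,w\cd|\lesssim\tau E(\|w\|+\|L^2w\|).
\end{gathered}
\end{equation}
We insert these bounds and~\eqref{eq:pointwise} in the identity
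\[
G-G_0=\frac{(S-S_0)^2}{c}+\frac{2S_0(S-S_0)}{c}-\tau\frac{S_0^2R}{cU}-(R-R_0).
\]
Using also $\|S_0LU/U\|\lesssim E$ and $\|L^3U\|\lesssim E/\delta$, we obtain
\begin{equation}\label{eq:GG0}
\|G-G_0\|\lesssim\tau\delta^{-2}E,\qquad\|G\|\lesssim E,\qquad|\cg G-G_0,LU\cd|\lesssim\tau\delta^{-1}E^2.
\end{equation}

Finally, let $\tilde u\in\mathcal K$. Since $U=c-\tau R$ and $S^2\tilde U/c+\tilde S_0^2c/\tilde U\ge2S\tilde S_0$, we have
\[
\cg G,\tilde U\cd+\cg U,\tilde G_0\cd\ge2\cg S,\tilde S_0\cd-\cg R,\tilde U\cd-\cg U,\tilde R_0\cd-C\tau E\tilde E.
\]
By~\eqref{eq:consistency}, replacing $(S,R)$ with $(S_0,R_0)$ costs $C\tau E\tilde E$. So~\eqref{eq:Gamma} yields the approximate monotonicity
\begin{equation}\label{eq:monotone}
\cg G,\tilde U\cd+\cg U,\tilde G_0\cd\ge-C\big(\delta+\|u-\tilde u\|^2+\tau E\tilde E\big).
\end{equation}

\step{4}{The third-order estimate.}
Denote by $U_n$, $E_n$, $G_n$ the quantities $U$, $E$, $G$ associated with $u_n$. We claim that if $\kappa$ is small enough, then for all $\delta\in[h/\kappa,1]$,
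\begin{equation}\label{eq:third}
\tau\sum_{n\ge1}\big(\|\nabla LU_n\|^2+\delta E_n^2\big)\lesssim1.
\end{equation}

For $u=u_n$, introduce
\[
Q:=\frac{LU}U,\qquad\mathcal N:=\int U^2|\nabla Q|^2,\qquad X:=\frac{M(\chi u)}U,\qquad\Sigma:=\frac{M(\chi^2u)}U-X^2.
\]
At a point $x$, $X$ and $\Sigma$ are the mean and the variance of $\chi$ under the probability $m_\delta(x-y)u(y)\dd y/U(x)$. A direct computation gives
\[
G_0=U^{-1}\Div\big(U^2\nabla(Q+2X)\big)-\Sigma U.
\]
In particular, $\int\Sigma U^2\lesssim\delta$ by~\eqref{eq:mass0}. The functions $U\nabla X$ and $LM(\chi u)-XLU$ are obtained by integrating $u(y)(\chi(y)-X(x))$ against $\nabla m_\delta(x-y)$ and $Lm_\delta(x-y)$. By~\eqref{eq:kernel},
\[
|\nabla X|^2\lesssim\Sigma/\delta,\qquad|LM(\chi u)-XLU|\lesssim\delta^{-1}U\sqrt\Sigma.
\]

This has two consequences. First, as $|Q|\lesssim1/\delta$,
\begin{equation}\label{eq:coercive}
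-\cg G_0,LU\cd=\mathcal N+2\int U^2\nabla X\cdot\nabla Q+\int\Sigma U^2Q\ge\frac{\mathcal N}2-C.
\end{equation}
Second, as $2|XLU|\le M(\chi^2u)+UQ^2$, we have $\|LM(\chi u)\|\lesssim\delta^{-1/2}+\|UQ^2\|$. Moreover $\|UQ^2\|^2\lesssim\delta^{-1}\int U^2|Q|^3$ and $\|L^2U\|^2\lesssim\delta^{-1}\|\nabla LU\|^2$. Lemma~\ref{lem:elliptic} then shows that
\begin{equation}\label{eq:EN}
\|\nabla LU\|^2+\delta E^2\lesssim1+\mathcal N.
\end{equation}

We would like to test~\eqref{eq:super} against $-LU$, but this function has no sign. Instead, using~\eqref{eq:kernel}, we fix $\gamma>0$ such that the operator $B:=1-\gamma\delta L$ satisfies $BMv\ge Mv/2$ for all $v\ge0$. Write $U-U_-=\tau G+P$, with $P\ge0$ by~\eqref{eq:super}. Then
\begin{align*}
\cg U,BU\cd-\cg U_-,BU_-\cd&=\cg P,B(U+U_-)\cd+\tau\cg BG,2U-\tau G-P\cd\\
&\ge\cg P,U/2-\tau BG\cd+2\tau\cg G,U\cd-2\tau\gamma\delta\cg G,LU\cd-\tau^2\|G\|^2.
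\end{align*}
By~\eqref{eq:pointwise}, $\tau|BG|\lesssim\kappa^2U$, so the first term is nonnegative for small $\kappa$. By~\eqref{eq:monotone} with $\tilde u=u$ and~\eqref{eq:mass0}, $\cg G,U\cd\ge-C(\delta+\tau E^2)$. Using~\eqref{eq:GG0} and~\eqref{eq:coercive} for the last two terms, we get
\[
\cg U,BU\cd-\cg U_-,BU_-\cd\ge\tau\big(\gamma\delta\mathcal N-C\delta-C\tau E^2\big).
\]
By~\eqref{eq:EN}, $\tau E^2\lesssim\kappa^2\delta(1+\mathcal N)$. We fix $\kappa$ so small that the right-hand side is at least $\tau\delta(\gamma\mathcal N/2-C)$. On $\mathcal K$ we have $|\cg U,BU\cd-1|\lesssim\delta$, by~\eqref{eq:distance}. Summing over $n$ and dividing by $\delta$ gives $\tau\sum\mathcal N_n\lesssim1$, and~\eqref{eq:third} follows from~\eqref{eq:EN}.

\step{5}{Existence of a solution.}
For $n>j$, \eqref{eq:super} and~\eqref{eq:pointwise} give $\cg U_n,U_j\cd\ge\|U_j\|^2-C(n-j)\tau\delta^{-2}$. By~\eqref{eq:distance},
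\[
\|u_n-u_j\|^2\lesssim\delta+(n-j)\tau\delta^{-2}\qquad\text{for all }\delta\in[h/\kappa,1].
\]
As $\mathcal K$ is compact in $L^2$, the curves $t\mapsto u_{\lceil t/\tau\rceil}$ converge uniformly in $L^2$, along a sequence $\tau\to0$, to a continuous curve $\tilde u$ with values in $\mathcal K$. A diagonal argument in $T$ defines $\tilde u$ for all times.

Fix $\delta$. The maps $u\mapsto M(\chi[u]^iu)$, $i\le2$, are continuous from $\mathcal K$, with the $L^2$ topology, to a finite-dimensional space, and $U\gtrsim\delta^{3/2}$. Hence $G_0$ and $E$ depend continuously on $u$. Using~\eqref{eq:GG0}, we can pass to the limit in~\eqref{eq:super} and~\eqref{eq:third}:
\begin{gather}
\tilde U(t)-\tilde U(s)\ge\int_s^t\tilde G_0\qquad\text{for }s\le t,\label{eq:supercont}\\
\int_0^{T+1}\big(\|\nabla L\tilde U\|^2+\delta\tilde E^2\big)\dd t\lesssim1.\label{eq:thirdcont}
\end{gather}
Now let $\delta\to0$. From~\eqref{eq:thirdcont} we get $\tilde u\in L^2(0,T;H^3)$. Integrating~\eqref{eq:supercont} in space bounds $\tilde S_0^2/\tilde U$ in $L^1$. Fatou's lemma then gives $(L\tilde u)^2/\tilde u\in L^1$ and~\eqref{eq:onesided2}. So $\tilde u^2$ is a one-sided solution.

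It also solves~\eqref{eq:weak}. Indeed, Section~\ref{sec:limit} used Assumption~\ref{ass:convex} only to bound $\int f''(\rho_n)|\nabla\rho_n|^2$ and $\F(\rho_n)$ from below, and to obtain the $L^1$ compactness of $g(\bar\rho^k)$. Here the first quantity is at least $-4\Lambda C_0^2$, both $\F(u^2)$ and $H(u^2)$ are bounded on $\mathcal K$, the densities converge in $L^1$, and $g$ is Lipschitz.

\step{6}{Error estimate and uniqueness.}
Let $\tilde u^2$ be \emph{any} one-sided solution starting from $\rho_0$. Enlarge $C_0$ if needed, so that $\tilde u$ takes values in $\mathcal K$. Applying $M$ to~\eqref{eq:onesided2} and using the Cauchy--Schwarz inequality, we see that~\eqref{eq:supercont} holds.

Let $t_n=n\tau$ and $J_n=[t_{n-1},t_n]$, and let $\varpi_n$ be the diameter of $\tilde u(J_n)$ in $L^2$. For $s,s'\in J_n$, \eqref{eq:mass0} gives $\cg\tilde G_0(s'),\tilde U(s)\cd\ge-C\delta-C\varpi_n\tilde E(s')$. Testing~\eqref{eq:supercont} against $\tilde U(s)$ and using~\eqref{eq:distance}, we find $\varpi_n^2\lesssim\delta+\varpi_n\int_{J_n}\tilde E$. Therefore
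\begin{equation}\label{eq:osc}
\varpi_n^2\lesssim\delta+\tau\int_{J_n}\tilde E^2.
\end{equation}

Set $e_n:=1-\cg U_n,\tilde U(t_n)\cd\ge0$. For every $t\in J_n$, \eqref{eq:super} and~\eqref{eq:supercont} provide
\[
0\le U_{n-1}\le U_n-\tau G_n,\qquad0\le\tilde U(t_{n-1})\le\tilde U(t)-\int_{t_{n-1}}^t\tilde G_0,\qquad\tilde U(t_n)\ge\tilde U(t)+\int_t^{t_n}\tilde G_0.
\]
We multiply the first two inequalities together, and the third one by $U_n$. This gives
\[
e_{n-1}-e_n\ge\tau\cg G_n,\tilde U(t)\cd+\int_{J_n}\cg U_n,\tilde G_0\cd-\tau\|G_n\|\int_{J_n}\|\tilde G_0\|.
\]
We average over $t\in J_n$ and apply~\eqref{eq:monotone}. By~\eqref{eq:distance}, $\|u_n-\tilde u(t)\|^2\lesssim\delta+e_n+\varpi_n^2$. With~\eqref{eq:osc}, we arrive at
\[
e_n-e_{n-1}\lesssim\tau(\delta+e_n)+\tau\int_{J_n}\big(E_n^2+\tilde E^2\big).
\]
Since $e_0\lesssim\delta$, the discrete Gr\"onwall lemma, together with~\eqref{eq:third}, \eqref{eq:distance} and~\eqref{eq:osc}, yields
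\begin{equation}\label{eq:final}
\sup_{t\le T}\|u_{\lceil t/\tau\rceil}-\tilde u(t)\|^2\lesssim\delta+\frac\tau\delta+\tau\int_0^{T+1}\tilde E^2\qquad\text{for all }\delta\in[h/\kappa,1].
\end{equation}

We always have $\tilde E\lesssim\delta^{-2}$. Letting $\tau\to0$ and then $\delta\to0$ shows that the scheme converges to $\tilde u$, which proves uniqueness. So $\tilde u$ is the solution built in Step~5, for which $C_0$ need not be enlarged and~\eqref{eq:thirdcont} holds. The right-hand side of~\eqref{eq:final} is then $\lesssim\delta+\tau/\delta$. Choosing $\delta=h/\kappa$, which is a constant multiple of $\sqrt\tau$, proves~\eqref{eq:rate}.

\step{7}{Optimality.}
Let $\F=0$. For a large integer $j$, take $\varphi:=\cos(2\pi jx_1)$ and $h:=(2\pi j)^{-2}$, so that $K\varphi=e^{-1}\varphi$ and $\tau L^2\varphi=\varphi/2$. Let $a:=c_j(1+\varphi/j)$, where $c_j=1+O(j^{-2})$ is such that $\rho_0:=aK^2a$ has mass one. By Proposition~\ref{prop:step}, $u_1=Ka$. The functions $u_0=\sqrt{\rho_0}$ are bounded in $H^1$ uniformly in $j$, and
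\[
u_0=1+\frac{\cosh1}{ej}\varphi+O(j^{-2}),\qquad u_1=1+\frac1{ej}\varphi+O(j^{-2}).
\]
For the exact solution, $\partial_t\tilde u+L^2\tilde u$ is a nonnegative measure by~\eqref{eq:onesided2}. Its total mass is at most $1-\int u_0=O(j^{-2})$. Hence $\cg\tilde u(\tau),\varphi\cd=e^{-1/2}\cg u_0,\varphi\cd+O(j^{-2})$. Since $e^{-1/2}\cosh1\ne1$, we get $\|u_1-\tilde u(\tau)\|\gtrsim1/j$ for large $j$, and $1/j$ is a constant multiple of $\tau^{1/4}$.\qed

\section{Proof of Theorem~\ref{thm:sinkhorn}}\label{sec:sinkhorn}

For $y>0$, let $\nu(y)$ solve $\sqrt\nu\,e^{\eta(V+f'(\nu))}=y$; we omit the dependence on $x$. We have
\[
\frac{\mathrm d\log\nu}{\mathrm d\log y}=\frac{1}{1/2+\eta\nu f''(\nu)}\in[q,2].
\]
Hence $\Xi(y):=\int_0^y\nu(y')\dd y'/y'$ satisfies, for all $\lambda\ge0$,
\begin{equation}\label{eq:Xi}
\frac{\nu(y)}q(\lambda^q-1)\le\Xi(\lambda y)-\Xi(y)\le\frac{\nu(y)}2(\lambda^2-1).
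\end{equation}
Consider the dual functional $\Psi(a):=\int\mu\log a-\int\Xi(Ka)$. Let $a_*$ be the function $a$ of~\eqref{eq:system}, so that $\rho=\nu(Ka_*)$, and set $\Gamma_j:=\Psi(a_*)-\Psi(a_j)$.

\step{1}{Decay of the dual gap.}
Set $\mu_j:=a_jK(\nu_j/Ka_j)$, and let $r\ge0$. As $q\le1$, Jensen's inequality gives
\[
\frac{K(a_jr^q)}{Ka_j}\le\Big(\frac{K(a_jr)}{Ka_j}\Big)^q,\qquad\Big(\frac{K(a_jr)}{Ka_j}\Big)^2\le\frac{K(a_jr^2)}{Ka_j}.
\]
Combining this with~\eqref{eq:Xi} and the symmetry of $K$, we get
\[
\int\Big\{\mu\log r-\frac{\mu_j}2(r^2-1)\Big\}\le\Psi(a_jr)-\Psi(a_j)\le\int\Big\{\mu\log r-\frac{\mu_j}q(r^q-1)\Big\}.
\]
Let $\mathcal R_j:=\int\{\mu\log(\mu/\mu_j)-\mu+\mu_j\}$. The iteration corresponds to $r^2=\mu/\mu_j$, for which the left-hand side equals $\mathcal R_j/2$. Maximizing pointwise, the right-hand side is at most $\mathcal R_j/q$ for every $r$. This applies to $r=a_*/a_j$, since $a_j>0$ wherever $a_*>0$. Therefore $\Gamma_j\le\mathcal R_j/q$, and
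\[
\Gamma_{j+1}\le\Gamma_j-\mathcal R_j/2\le(1-q/2)\Gamma_j.
\]
As $f'$ is nondecreasing, the normalization of $V$ gives $e^{-2\eta\osc V}\le\nu_0\le1$. Hence $q\Gamma_0\le\mathcal R_0\le H(\mu)+2\eta\osc V$.

\step{2}{From the gap to the Hellinger distance.}
The density $a_*(x)\sigma_\eps(x-y)\rho(y)/Ka_*(y)$ belongs to $\Pi(\mu,\rho)$. Jensen's inequality, conditionally on $y$, gives $\int\mu\log(a_j/a_*)\le\int\rho\log(Ka_j/Ka_*)$. Thus
\[
\Gamma_j\ge\int\!\!\int_{Ka_*}^{Ka_j}\big(\nu(y)-\rho\big)\frac{\mathrm dy}{y}\dd x\ge\frac12\int\!\!\int_\rho^{\nu_j}(\nu-\rho)\frac{\mathrm d\nu}\nu\dd x\ge\frac12\|\sqrt{\nu_j}-\sqrt\rho\|^2,
\]
where the last inequality is $s-1-\log s\ge(\sqrt s-1)^2$. Together with Step~1, this proves the theorem.\qed

\end{document}
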